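# A short proof that the permanent can be computed in $O^*(1.999^n)$ operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curticapean recently proved that the $n\times n$ permanent can be computed over every commutative ring by a uniform algebraic branching program of size $O^*((2-\varepsilon)^n)$, with $\varepsilon=10^{-40}$. We give a short elementary proof, with $\varepsilon=10^{-3}$. We split the columns into groups of 100, apply inclusion–exclusion to the groups, and stop it early. One standard dynamic program computes the retained terms. The error terms are permanents with many repeated columns, and a second standard dynamic program computes them exactly.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$, let $O^*$ hide factors polynomial in $n$, and let
$$
\operatorname{per}_n=\sum_{\sigma\in S_n}\prod_{i=1}^n x_{i,\sigma(i)} .
$$

**Known results.** The formulas of Ryser [9] and Glynn [4] compute $\operatorname{per}_n$ in $O^*(2^n)$ operations. Knuth [6] asked whether fewer than $2^n$ operations suffice for real matrices. Li [8] obtained time $2^{n-\Omega(\sqrt n)}$ for integer matrices with entries of polynomial bit length. Exponential savings were obtained for fixed finite rings by Björklund and Williams [2], and under the asymptotic rank conjecture by Björklund, Kaski, Koana and Nederlof [1].

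Curticapean [3, Theorem 1.1] answered Knuth's question by proving the theorem below with $2-10^{-40}$ in place of $1.999$. A Lean proof accompanying that paper gives the existence of branching programs over $\mathbb Z$ with base $2^{0.999994}\approx1.999992$. I know of no other proof of the theorem.

**Theorem.** *There is a deterministic algorithm that, given $n$, constructs in time $O^*(1.999^n)$ an algebraic branching program for $\operatorname{per}_n$ whose labels are among the $x_{ij}$ and $0,1,-1$. The permanent of an $n\times n$ matrix over any commutative ring with identity can be computed in $O^*(1.999^n)$ ring operations.*

**What is new.** The main contribution is a simpler proof, which also improves the base. The new step is identity (2) below. It writes the permanent as an integer combination of two kinds of polynomials, each computed by a known dynamic program. Section 4 compares the two proofs.

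**Borrowed ideas.** Inclusion–exclusion over unused columns is due to Ryser, and its truncation is the one in the Bonferroni inequalities. Lemma 1 is Koivisto's algorithm for partitioning into sets of bounded size [7]. The idea of using that algorithm to speed up the permanent is Curticapean's. Lemma 2 uses the known fact that repeated rows or columns make a permanent cheaper [5, 10]. Both lemmas are proved in full here.

## 2. Conventions

An *algebraic branching program* (ABP) is a finite acyclic digraph with a source, a sink and labelled edges. It computes the sum, over all source-to-sink paths, of the product of the labels on the path. Its *size* is the number of vertices plus the number of edges. All our labels are variables $x_{ij}$ or constants $0,1,-1$.

Joining ABPs in parallel computes their sum, and joining them in series computes their product. By Horner's rule in base $2=1+1$, every $\ell$-bit integer therefore has an ABP of size $O(\ell)$.

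We use the standard estimate
$$
\sum_{k\le \alpha N}\binom Nk\le 2^{H(\alpha)N}\qquad(0<\alpha\le 1/2), \tag{1}
$$
where $H$ is the binary entropy function. We need only the values $H(0.4)<0.98$ and $H(0.05)<0.3$.

## 3. The proof

We may assume that $2000$ divides $n$. Otherwise, pad the matrix with an identity block of order less than $2000$. This replaces some variables by $0$ or $1$ and costs a constant factor. Put
$$
r=100,\qquad m=n/r,\qquad t=m/20,
$$
and split the columns into $m$ groups $C_1,\dots,C_m$ of size $r$.

### 3.1. Truncated inclusion–exclusion

A *tile* of *colour* $g\in[m]$ is a set of $r$ matrix positions, one in each column of $C_g$, with no two in the same row. A *tiling* is a set of $m$ tiles that together use every row exactly once. A tiling may repeat some colours and omit others. Its *weight* is the product of the $x_{ij}$ over all its positions $(i,j)$.

The *type* of a tiling is the vector $d=(d_1,\dots,d_m)$, where $d_g$ is the number of its tiles of colour $g$. Types are vectors of nonnegative integers with sum $m$, so there are $\binom{2m-1}{m}\le4^m$ of them. Let $z(d)$ be the number of zero entries of $d$. Define two families of polynomials:

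- $T_d$ is the total weight of the tilings of type $d$.
- $U_X$, for $X\subseteq[m]$, is the total weight of the tilings that use no colour in $X$.

The only type with $z(d)=0$ is $(1,\dots,1)$. Tilings of this type use every row and every column once, and they correspond bijectively to permutations. Hence $T_{(1,\dots,1)}=\operatorname{per}_n$.

A tiling of type $d$ is counted in $U_X$ exactly when $X$ is a subset of its $z(d)$ omitted colours. Its coefficient in $\sum_{|X|\le t}(-1)^{|X|}U_X$ is therefore
$$
c_d=\sum_{k=0}^{t}(-1)^k\binom{z(d)}{k}.
$$
If $z(d)=0$, then $c_d=1$. If $1\le z(d)\le t$, then $c_d=(1-1)^{z(d)}=0$. This proves the following identity of polynomials over $\mathbb Z$:
$$
\operatorname{per}_n\;=\sum_{\substack{X\subseteq[m]\\ |X|\le t}}(-1)^{|X|}\,U_X\;-\sum_{d:\ z(d)>t}c_d\,T_d . \tag{2}
$$

### 3.2. The retained terms

**Lemma 1.** *Each $U_X$ in (2) has an ABP of size $O^*(2^{\,n-0.4m})$.*

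*Proof.* We lay tiles one at a time and remember only the set $S$ of rows used so far. The source is $\varnothing$ and the sink is $[n]$. From $S$, we may lay any tile that

- has its colour outside $X$,
- uses no row of $S$, and
- uses the smallest row outside $S$.

This step adds the rows of the tile to $S$. In the ABP, it is a path of $r$ edges labelled by the variables of the tile. We keep only the sets $S$ reachable from the source.

The tiles of a tiling can be laid in exactly one order, namely by increasing smallest row. So the program computes $U_X$.

After $b$ steps we have $|S|=rb$. We also have $[b]\subseteq S$, since every step uses the smallest unused row. According as $b\le0.4m$ or $b>0.4m$, every reachable set thus satisfies
$$
|S|\le0.4n\qquad\text{or}\qquad [0.4m]\subseteq S .
$$
By (1), there are at most $2^{0.98n}=2^{n-2m}$ sets of the first kind. There are $2^{n-0.4m}$ sets of the second kind. The number of steps leaving a set is at most $mn^r$, which is polynomial in $n$. ∎

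### 3.3. The error terms

**Lemma 2.** *Each $T_d$ has an ABP of size $O^*\big(2^n(3/4)^{r\,z(d)}\big)$, where the hidden factor does not depend on $d$.*

*Proof.* For $j\in C_g$ put $a_j=d_g$, so that $\sum_ja_j=n$. Let $F$ be the set of maps $f:[n]\to[n]$ that take each value $j$ exactly $a_j$ times. The positions of a tiling of type $d$ form the graph $\{(i,f(i)):i\in[n]\}$ of a map $f\in F$.

Conversely, the graph of any $f\in F$ has $d_g$ positions in each column of $C_g$, all in different rows. There are $(d_g!)^{r-1}$ ways to split these positions into $d_g$ tiles: name each tile by its position in the first column of $C_g$, and distribute each of the other $r-1$ columns in one of $d_g!$ ways. Hence
$$
T_d=\Big(\prod_{g=1}^m d_g!\Big)^{r-1}\cdot\sum_{f\in F}\ \prod_{i=1}^n x_{i,f(i)} . \tag{3}
$$
The integer factor is at most $(m!)^r\le n^n$, so it has an ABP of size $O(n\log n)$.

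To compute the sum in (3), we go through the rows in order and remember how often each column has been used. The vertices are the vectors $v\in\mathbb Z^n$ with $0\le v_j\le a_j$ for all $j$. Whenever $v_j<a_j$, there is an edge from $v$ that increases $v_j$ by one. Its label is $x_{ij}$, where $i=1+v_1+\dots+v_n$. The paths from $0$ to $a$ correspond bijectively to the maps $f\in F$, with the required weights.

This program has $\prod_g(d_g+1)^r$ vertices, each of out-degree at most $n$. Write $z=z(d)$. The $m-z$ positive entries of $d$ sum to $m$, so $\sum_{g:\,d_g>0}(d_g-1)=z$. Since $k+1\le2\,(3/2)^{k-1}$ for every integer $k\ge1$,
$$
\prod_{g=1}^m(d_g+1)\le2^{m-z}(3/2)^{z}=2^m(3/4)^z .
$$
Raising this to the power $r$ gives the bound. ∎

### 3.4. Adding up

Combine these programs according to (2). The coefficients satisfy $|c_d|\le2^m$, so each adds only $O(n)$ to the size of its term.

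By (1), the first sum in (2) has at most $2^{0.3m}$ terms. By Lemma 1, their total size is
$$
O^*\big(2^{0.3m}\cdot2^{n-0.4m}\big)=O^*\big(2^n\,(2^{-0.1})^m\big).
$$
The second sum has at most $4^m$ terms, each with $r\,z(d)>rt=5m$. By Lemma 2, their total size is
$$
O^*\big(4^m\cdot2^n(3/4)^{5m}\big)=O^*\big(2^n\,(243/256)^m\big).
$$
Both $2^{-0.1}$ and $243/256$ are less than $0.95$, and $0.95\le(1-\tfrac1{2000})^{100}$ by Bernoulli's inequality. As $n=100m$, the whole program has size
$$
O^*\big(2^n(1-\tfrac1{2000})^n\big)=O^*(1.999^n).
$$

The construction is uniform. The sets $X$, the types $d$ and their integer coefficients can be listed in time $O^*(4^m)$. In both lemmas, a vertex has a name of polynomial length from which its outgoing edges can be listed in polynomial time. Breadth-first search from the source therefore builds each program in polynomial time per vertex.

Finally, given a matrix over a commutative ring with identity, substitute its entries for the $x_{ij}$ and evaluate the program in topological order. This takes at most one multiplication and one addition per edge. The result is the permanent because (2) and (3) are polynomial identities over $\mathbb Z$. This proves the theorem. ∎

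## 4. Comparison with the earlier proof

The proof in [3] starts from the Binet–Minc identity, a signed sum over set partitions with blocks of all sizes. Koivisto's ordering saves an exponential factor only for blocks of bounded size, so rows in large blocks are deferred. That proof then needs:

- a program that tracks a set of rows and a vector of column multiplicities simultaneously, with a joint count of these states;
- gadgets that assemble the large blocks afterwards;
- many size cutoffs, and a rule assigning each partition to exactly one of them;
- a harmonic-series argument showing that the cutoffs cover all partitions;
- a numerical certificate for 280 cutoffs, to obtain the stated constant.

None of these is needed here. Every tile has the same size, so there are no large blocks. Sets of rows (Lemma 1) and column multiplicities (Lemma 2) occur in separate programs.

The two parameters can also be chosen one after the other. First, $t/m$ is taken small enough that the number of sets $X$ is outweighed by the saving $2^{-0.4m}$. Then $r$ is taken large enough that the $4^m$ types are outweighed by the saving $(3/4)^{rt}$. The values above were chosen for easy checking; neither the base nor the polynomial factor has been optimised.
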